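# A short proof that all automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ can be densely trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellner, Shelah and Tănasie proved that if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$, then a $\lambda$-proper, ${<}\lambda$-closed, $\lambda^{++}$-cc poset forces that $2^\lambda=\lambda^{++}$ and that every automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ is densely trivial. We give a short, self-contained proof. Our conditions are triangular systems of Boolean equations. The main point is that the image of a generic set is determined, modulo small sets, by the ground-model part of the automorphism.

## 1. Introduction

Throughout, $\lambda$ is strongly inaccessible. A set is *small* if it has size less than $\lambda$, and a subset of $\lambda$ is *large* if it is not small. We write $=^*$ and $\subseteq^*$ for equality and inclusion modulo small sets, and put $\mathbb B=\mathcal P(\lambda)/[\lambda]^{<\lambda}$.

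A *lifting* of an automorphism $\varphi$ of $\mathbb B$ is a map $\pi:\mathcal P(\lambda)\to\mathcal P(\lambda)$ with $\varphi([z])=[\pi(z)]$. We say that $\varphi$ is *trivial on* $A$ if there is $g:A\to\lambda$ with $\pi(z)=^*g[z]$ for all $z\subseteq A$. It is *somewhere trivial* if it is trivial on some large set. It is *densely trivial* if every large set has a large subset on which it is trivial.

As in [6], a forcing $\mathbb P$ is *$\lambda$-proper* if the following holds for sufficiently large regular $\chi$. Whenever $M\prec H(\chi)$ has size $\lambda$, is closed under sequences of length ${<}\lambda$, and contains $\mathbb P$, every $p\in\mathbb P\cap M$ has an $M$-generic extension.

**Theorem** (Kellner–Shelah–Tănasie [6, Theorem 5.2]). *Let $\lambda$ be inaccessible and $2^\lambda=\lambda^+$. There is a $\lambda$-proper, ${<}\lambda$-closed, $\lambda^{++}$-cc poset, preserving all cofinalities, which forces that $2^\lambda=\lambda^{++}$ and that every automorphism of $\mathbb B$ is densely trivial.*

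Applying this in $L$ gives the equiconsistency with an inaccessible stated in [6].

### Previous work

To my knowledge, the proof in [6] is the only one in the literature. Kellner and Shelah [5] showed that $2^\lambda=\lambda^+$ yields a nowhere trivial automorphism, so $2^\lambda$ must be increased. For $\mathcal P(\omega)/\mathrm{Fin}$, Shelah [7] proved that consistently all automorphisms are trivial, and Shelah and Steprāns [8] studied somewhere triviality. See Brian and Dow [1] for the Sacks and Mathias models.

The proof in [6] iterates a specially designed forcing whose conditions leave cones of coordinates undecided. It develops canonical conditions for the iteration and $\Delta$-systems of elementary submodels. It then compares four generic sets, one of which is the majority of the other three. This comparison is used to locate the image of a generic set in an intermediate model, to read that image locally, and to find a generating function.

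### What is new

The theorem is unchanged. The proof is simplified in two ways.

1. **A uniqueness argument replaces the majority arguments.** If a ground-model automorphism extends, then a small change in the generic set causes only a small change in its image (Step 1 in Section 3). One fusion then produces the generating function. We need no $\Delta$-systems of models and no coherent tuples of conditions. We also do not need to locate the image in an intermediate model.
2. **Conditions contain no names.** Because of the first point, ordinary Silver-type forcing suffices. We present its iteration directly, by systems of equations. Lower bounds are then unions, and fusion needs no induction on the length of the iteration.

Several ideas are borrowed. Fusion at uncountable cardinals goes back to Kanamori [3]. Presenting an iteration by closed subsets of a product is familiar for Sacks forcing; see Kanovei [4]. Reflecting an automorphism to an intermediate model, and using a generic set that can copy arbitrary patterns, follows [7] and [2]. The aim of reading the image on disjoint blocks, and the reduction from dense to somewhere triviality, come from [6]. No result of these papers is assumed. We use only textbook facts about forcing and stationary sets.

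## 2. Forcing with equations

Sections 2 and 3 use only that $\lambda$ is inaccessible.

A *variable* is a pair $(\alpha,\xi)$, where $\alpha$ is an ordinal and $\xi<\lambda$. It lies in *row* $\alpha$. A set $D$ of variables is *thin* if $|D|\le\lambda$ and $\{\xi:(\alpha,\xi)\in D\}$ is nonstationary for every $\alpha$. A union of fewer than $\lambda$ thin sets is thin.

A *term* is a function $\tau:2^F\to2$, where $F$ is a small set of variables. We write $\tau(x)$ for $\tau(x{\restriction}F)$. Since $\lambda$ is regular, substituting terms into a term gives a term.

**Definition.** Let $Z$ be a set of variables. A condition $p\in\mathbb P(Z)$ is a function on a thin subset of $Z$ such that each $p(v)$ is a term whose variables belong to $Z$ and lie in rows strictly below that of $v$. Its set of *solutions* is
$$\operatorname{Sol}(p)=\{x\in2^Z: x(v)=p(v)(x)\text{ for all }v\in\operatorname{dom}p\}.$$
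Put $q\le p$ if $\operatorname{Sol}(q)\subseteq\operatorname{Sol}(p)$. The variables in $Z\setminus\operatorname{dom}p$ are *free* in $p$.

This is a preorder. Conditions with the same solutions are *equivalent*, and the equivalence classes form a poset. We regard a function from a thin subset of $Z$ into $2$ as a condition with constant terms. If a union of conditions is a function with thin domain, then it is a condition and is their greatest lower bound.

**Lemma 1.** *Let $p,q\in\mathbb P(Z)$, and let $Y$ be the set of free variables of $p$.*

(a) *Every element of $2^Y$ extends to a unique solution of $p$. The value of this solution at $v\in\operatorname{dom}p$ is given by a term in variables from $Y$ in rows below that of $v$.*

(b) *If $q\le p$, then $\operatorname{dom}q\supseteq\operatorname{dom}p$. If moreover the domains are equal, then $p$ and $q$ are equivalent.*

(c) *Up to equivalence, $r\mapsto p\cup r$ is an isomorphism from $\mathbb P(Y)$ onto the set of conditions below $p$.*

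(d) *$\mathbb P(Z)$ is ${<}\lambda$-closed.*

(e) *For small $F\subseteq Z$, the set $2^F$ is a maximal antichain.*

*Proof.* (a) Solve the equations by recursion on the rows.

(b) Suppose $v\in\operatorname{dom}p$ is free in $q$. By (a), $q$ has two solutions that differ at $v$ and agree on all lower rows. They cannot both solve $p$. The second assertion follows from the uniqueness in (a).

(c) The bijection $\operatorname{Sol}(p)\to2^Y$ takes $\operatorname{Sol}(p\cup r)$ onto $\operatorname{Sol}(r)$, so the map preserves and reflects the order. Let $q\le p$. In each term $q(v)$ with $v\in\operatorname{dom}q\setminus\operatorname{dom}p$, eliminate the variables of $\operatorname{dom}p$ using (a). This gives $r\in\mathbb P(Y)$ with $q\le p\cup r$. By (b), these two conditions are equivalent.

(d) Let $(p_i)_{i<\delta}$ be decreasing, with $\delta<\lambda$. Define $u$ on the union of the domains by $u(v)=p_i(v)$, for the least $i$ with $v\in\operatorname{dom}p_i$. Then $p_i\le u{\restriction}\operatorname{dom}p_i$, so these conditions are equivalent by (b). Hence $u\le p_i$ for all $i$.

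(e) Distinct elements of $2^F$ are incompatible. Given $p$, take $x\in\operatorname{Sol}(p)$. By (a), the values of a solution on $F$ depend only on its values on some small $F'\subseteq Y$. So $p\cup(x{\restriction}F')\le x{\restriction}F$. ∎

By (d), the forcing adds no small sets of ordinals and no terms, and $\lambda$ remains inaccessible. By (e), a generic filter $G$ determines $x_G\in2^Z$ with $x_G{\restriction}F\in G$ for all small $F\subseteq Z$. We write $\dot x$ for its name. Each equation involves only a small set of variables, so $x_G$ solves every $p\in G$. Also, if $F$ is a small set of free variables of $p$, then $\{p\cup s:s\in2^F\}$ is a maximal antichain below $p$.

Fusion reduces to a statement about thin sets. Consider the following game of length $\lambda$. In round $i$, player I plays a small set $F_i\subseteq Z\setminus\bigcup_{j<i}D_j$, and player II answers with a thin set $D_i\subseteq Z\setminus F_i$.

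**Lemma 2.** *Player I has a strategy ensuring that $\bigcup_{i<\lambda}D_i$ is thin. Under this strategy the sets $F_i$ increase, and $F_i$ meets only rows met by $\bigcup_{j<i}D_j$. In particular, $F_0=\emptyset$.*

*Proof.* When $D_j$ is played, list the rows it meets in order type at most $\lambda$. Also fix, for each $\alpha$, a club $C_{j,\alpha}$ such that $\{\alpha\}\times C_{j,\alpha}$ misses $D_j$. Let $w_i$ consist of the first $i$ entries of each of the lists with index $j<i$. The sets $w_i$ are small and increase continuously.

Player I builds a strictly increasing continuous sequence of ordinals $\delta_i<\lambda$ such that
$$\delta_i\in C_{j,\alpha}\qquad\text{for all }j<i\text{ and }\alpha\in w_i.$$
At successor steps this requires meeting fewer than $\lambda$ clubs. At limit steps it is automatic, since the clubs are closed. Player I plays
$$F_i=Z\cap\bigcup_{k\le i}\bigl(w_k\times\{\delta_k\}\bigr).$$

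Each $D_j$ misses each $w_k\times\{\delta_k\}$: by the choice of $\delta_k$ if $j<k$, and by the rules if $j\ge k$. So the moves of player I are legal. Any row $\alpha$ met by $\bigcup_jD_j$ belongs to some $w_i$. In that row, $\bigcup_jD_j$ misses the club $\{\delta_k:i\le k<\lambda\}$. ∎

**Lemma 3.** *Let $p\in\mathbb P(Z)$, and let $E_i$, for $i<\lambda$, be dense open sets. There are $q\le p$ and small sets $F_i$ of free variables of $q$ such that $q\cup s\in E_i$ for all $i<\lambda$ and $s\in2^{F_i}$. Moreover, $\mathbb P(Z)$ is $\lambda$-proper.*

*Proof.* We play against the strategy of Lemma 2, building a $\subseteq$-increasing sequence of conditions $q_i\supseteq p$ and answering with $D_i=\operatorname{dom}q_i$.

In round $i$, start with $r=p\cup\bigcup_{j<i}q_j$, in which $F_i$ is free. Go through all $s\in2^{F_i}$ in turn. By Lemma 1(c), there is $r'$ with domain disjoint from $F_i\cup\operatorname{dom}r$ such that $r\cup s\cup r'\in E_i$. Replace $r$ by $r\cup r'$, and take unions at limits. Since $2^{|F_i|}<\lambda$, we end with a condition $q_i$ that leaves $F_i$ free and satisfies $q_i\cup s\in E_i$ for all $s\in 2^{F_i}$. By Lemma 2, $q=\bigcup_iq_i$ is a condition, and it is as required.

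For properness, let $M$ be as in the definition, with $p\in M$, and let the $E_i$ list the dense open sets in $M$. We can choose every $q_i$ in $M$. Indeed, $\lambda\subseteq M$, so if the earlier $q_j$ belong to $M$, then their domains are subsets of $M$. Hence $F_i\subseteq M$. By closure, $F_i$ and $p\cup\bigcup_{j<i}q_j$ belong to $M$, and elementarity gives a suitable $q_i\in M$. Now $\{q_i\cup s:s\in2^{F_i}\}$ is a subset of $E_i\cap M$ that is predense below $q$. So $q$ is $M$-generic. ∎

Suppose $\dot f$ names a function from a ground-model set $I$ of size at most $\lambda$ into $V$. Apply Lemma 3 to the sets of conditions deciding the values $\dot f(i)$. We obtain densely many $q$ that *read* $\dot f$: there is a sequence $(F_i,f_i)_{i\in I}\in V$, with each $F_i$ small and free in $q$, such that
$$q\Vdash\dot f(i)=f_i(\dot x{\restriction}F_i)\quad\text{for all }i\in I.$$
In particular, $q$ forces $\dot f(i)$ into the small set $\operatorname{ran}f_i$. It follows that $\lambda^+$ remains regular.

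**Lemma 4.** *Every thin set in a $\mathbb P(Z)$-extension is contained in a thin set of $V$. In particular, every nonstationary subset of $\lambda$ in the extension is contained in a nonstationary set of $V$.*

*Proof.* Let $D$ be thin in the extension. By reading, the rows it meets are covered by a set of ordinals $w\in V$ of size at most $\lambda$. For $\alpha\in w$, choose a club $C_\alpha$ such that $\{\alpha\}\times C_\alpha$ misses $D$. By reading again, the function $(\alpha,\xi)\mapsto\min(C_\alpha\setminus\xi)$ is bounded pointwise by some $h:w\times\lambda\to\lambda$ in $V$. The nonzero limit ordinals below $\lambda$ closed under $h(\alpha,\cdot)$ form a club $C'_\alpha\subseteq C_\alpha$. So $\{(\alpha,\xi)\in w\times\lambda:\xi\notin C'_\alpha\}$ is a thin set of $V$ containing $D$. ∎

## 3. An automorphism that extends is somewhere trivial

We regard $\mathbb B^V$ as a subalgebra of $\mathbb B^{V[G]}$.

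**Proposition 5.** *Let $\mu>0$ be an ordinal and let $\varphi\in V$ be an automorphism of $\mathbb B^V$. Suppose that some $p\in\mathbb P(\mu\times\lambda)$ forces that $\varphi$ extends to an automorphism $\dot\Phi$ of the algebra $\mathbb B$ of the extension. Then $\varphi$ is somewhere trivial in $V$.*

*Proof.* Fix a lifting $\pi\in V$ of $\varphi$. Identify $\xi<\lambda$ with the variable $(0,\xi)$, and let $\dot c$ name the set $\{\xi:\dot x(0,\xi)=1\}$. Let $\dot a$ name a subset of $\lambda$ such that $p\Vdash[\dot a]=\dot\Phi([\dot c])$.

In row $0$, a condition simply assigns constants to a nonstationary set. By density it is forced that $\dot c\notin V$, and that $\dot c\cap N\in V$ for every nonstationary set $N$ of $V$. For such $N$ we therefore have
$$p\Vdash\ \dot a\cap\pi(N)=^*\pi(\dot c\cap N).\tag{1}$$
Also $p\Vdash\dot a\notin V$. Otherwise, since $\varphi$ is onto and $\dot\Phi$ is injective, $\dot c$ would differ from a ground-model set by a small set, and so would belong to $V$.

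**Step 1: uniqueness.** *Let $G,G'$ be generic filters containing $p$, with $V[G]=V[G']$ and $\dot c^G=^*\dot c^{G'}$. Then $\dot a^G=^*\dot a^{G'}$.*

Let $d=\dot a^G\mathbin\triangle\dot a^{G'}$. By (1), $d\cap\pi(N)$ is small for every nonstationary set $N$ of $V$. Suppose $d$ is large. Since $d\in V[G]$ and $\Phi=\dot\Phi^G$ is onto, there is a large $b\in V[G]$ with $\Phi([b])\le[d]$. Shrinking $b$, we may assume that it is nonstationary. By Lemma 4, $b\subseteq N$ for a nonstationary set $N$ of $V$. Then $0\ne\Phi([b])\le[d\cap\pi(N)]$, a contradiction.

**Step 2: one switch.** *Let $q\le p$, let $F$ be a small set of free variables of $q$, and let $\gamma<\lambda$. There are a condition $q'\supseteq q$, an ordinal $\ell\in(\gamma,\lambda)$, a small set $B$ of variables, and $e^0,e^1\in2^B$, such that $F$, $B$ and $\operatorname{dom}q'$ are pairwise disjoint and*
$$q'\cup e^0\Vdash\ell\notin\dot a,\qquad q'\cup e^1\Vdash\ell\in\dot a.$$

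Let $Y$ be the set of free variables of $q$ outside $F$. For each $s\in2^F$, Lemma 1(c) identifies $\mathbb P(Y)$ with the conditions below $q\cup s$. Let $\dot a_s$ be the $\mathbb P(Y)$-name corresponding to $\dot a$ under this identification.

A generic $H\subseteq\mathbb P(Y)$ thus yields generic filters $G_s\ni q\cup s$ with $V[G_s]=V[H]$ and $\dot a^{G_s}=\dot a_s^H$. The sets $\dot c^{G_s}$ agree outside $F$: on $\operatorname{dom}q$ they are given by the constants of $q$, and on $Y$ by $x_H$. By Step 1, any two of the sets $\dot a_s^H$ are equal modulo a small set.

There are fewer than $\lambda$ assignments $s$. Hence there are $\delta\in(\gamma,\lambda)$, a condition $r\in\mathbb P(Y)$, and a name $\dot b$ such that
$$r\Vdash\ \dot a_s\setminus\delta=\dot b\quad\text{for all }s\in2^F.$$
Strengthen $r$ so that it reads the characteristic function of $\dot b$. Since $r\Vdash\dot b\notin V$, there is $\ell\ge\delta$ for which $r$ does not decide whether $\ell\in\dot b$. The reading gives a small $B\subseteq Y\setminus\operatorname{dom}r$ and $e^0,e^1\in2^B$ with $r\cup e^0\Vdash\ell\notin\dot b$ and $r\cup e^1\Vdash\ell\in\dot b$.

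Put $q'=q\cup r$. For every $s\in2^F$, we have $q'\cup e^0\cup s\Vdash\ell\notin\dot a$ and $q'\cup e^1\cup s\Vdash\ell\in\dot a$. By Lemma 1(e), we may omit $s$.

**Step 3: independent switches.** Play against the strategy of Lemma 2. In round $i$, apply Step 2 to
$$p\cup\bigcup_{j<i}q_j,\qquad F_i\cup\bigcup_{j<i}B_j,\qquad\sup_{j<i}\ell_j.$$
This gives $q_i,\ell_i,B_i,e_i^0,e_i^1$. Answer with $D_i=\operatorname{dom}q_i\cup B_i$.

At the end, $q=\bigcup_iq_i$ is a condition and the $\ell_i$ are strictly increasing. The sets $B_i$ are pairwise disjoint and free in $q$, and their union is thin. For $S\subseteq\lambda$ in $V$, put $L_S=\{\ell_i:i\in S\}$ and
$$q^S=q\cup\bigcup_{i\in S}e_i^1\cup\bigcup_{i\notin S}e_i^0.$$
The conditions $q^S$ all have the same domain, and $q^S\Vdash\dot a\cap L_\lambda=L_S$.

**Step 4: the generating function.** Work in $V$. Since $\varphi$ is onto, there is a large $X$ with $\pi(X)\subseteq^*L_\lambda$. Shrink $X$ to a large nonstationary set that meets each of the small sets $B_i$ in at most one point. Extend each $q^S$ by the constant $0$ on the points of $X$ outside its domain.

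Now $q^S$ decides $\dot c\cap X$, say as $z_S$. By (1),
$$\pi(z_S)=^*\pi(X)\cap L_S.\tag{2}$$
More precisely, $q^S$ forces (2), and since (2) concerns only ground-model sets, it holds in $V$.

Taking $S=\emptyset$ and $S=\lambda$, and using that $\varphi$ is injective, we get $z_\emptyset=^*\emptyset$ and $z_\lambda=^*X$. So $A=z_\lambda\setminus z_\emptyset$ satisfies $A=^*X$. At each $\xi\in A$ the conditions $q^\emptyset$ and $q^\lambda$ differ, so $\xi$ lies in a unique block $B_{i(\xi)}$, and
$$\xi\in z_S\iff i(\xi)\in S.$$
The map $\xi\mapsto i(\xi)$ is injective by the choice of $X$. Define $g:A\to\lambda$ by $g(\xi)=\ell_{i(\xi)}$.

Given $z\subseteq A$, take $S=\{i(\xi):\xi\in z\}$. Then $z_S\cap A=z$, so $z_S=^*z$, and (2) becomes
$$\pi(z)=^*\pi(X)\cap g[z].$$
Applied to $z=\{\xi\in A:g(\xi)\notin\pi(X)\}$, this shows that this set is small. Hence $\pi(z)=^*g[z]$ for every $z\subseteq A$. ∎

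## 4. Proof of the theorem

Assume now that $2^\lambda=\lambda^+$, and put $\mu=\lambda^{++}$. For $\beta\le\mu$ let $\mathbb P_\beta=\mathbb P(\beta\times\lambda)$. We show that $\mathbb P=\mathbb P_\mu$ is as required. It is ${<}\lambda$-closed and $\lambda$-proper by Lemmas 1 and 3.

### The chain condition

For $\gamma<\mu$ we have $|\mathbb P_\gamma|\le(\lambda^+)^\lambda=\lambda^+$. Let $(p_\beta)_{\beta<\mu}$ be conditions. If $\operatorname{cf}\beta=\lambda^+$, then $p_\beta{\restriction}(\beta\times\lambda)\in\mathbb P_\gamma$ for some $\gamma<\beta$. By Fodor's lemma and the bound on $|\mathbb P_\gamma|$, this restriction is constant on a stationary set. Choose $\beta<\beta'$ in that set with $p_\beta\in\mathbb P_{\beta'}$. Then $p_\beta\cup p_{\beta'}$ is a function, and hence a common extension.

Thus $\mathbb P$ is $\mu$-cc. Since it is ${<}\lambda$-closed and keeps $\lambda^+$ regular, it preserves all cofinalities.

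### Factorization

**Lemma 6.** *Let $G\subseteq\mathbb P$ be generic and $\beta<\mu$. Then $G\cap\mathbb P_\beta$ is $\mathbb P_\beta$-generic, and $V[G]$ is a generic extension of $W_\beta=V[G\cap\mathbb P_\beta]$ by the forcing $\mathbb P((\mu\setminus\beta)\times\lambda)$ as computed in $W_\beta$.*

*Proof.* Let $\dot{\mathbb R}$ be a $\mathbb P_\beta$-name for the latter forcing. For $p\in\mathbb P$, let $p^-=p{\restriction}(\beta\times\lambda)$. Let $\dot p^+$ name the remaining equations of $p$, with the generic values substituted for the variables in $\beta\times\lambda$. It suffices to show that $j(p)=(p^-,\dot p^+)$ is a dense embedding into $\mathbb P_\beta*\dot{\mathbb R}$.

*Order.* If $K\subseteq\mathbb P_\beta$ is generic and $p^-\in K$, then in $V[K]$,
$$y\text{ solves }p^+\iff x_K\cup y\text{ solves }p.\tag{3}$$
By Lemma 1(a), whether a solution of $q$ satisfies a given equation depends only on its values on a small set of free variables. There are no new assignments to such a set. So the inclusion $\operatorname{Sol}(q)\subseteq\operatorname{Sol}(p)$ is absolute between $V$ and $V[K]$.

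If $q\le p$, then $q^-\le p^-$, since every solution of $q^-$ extends to one of $q$. Absoluteness and (3) now give $j(q)\le j(p)$.

If $q\not\le p$, there is a small assignment $s$ to free variables of $q$ such that every solution of $q\cup s$, also in $V[K]$, violates a fixed equation of $p$. By (3), $j(q\cup s)\not\le j(p)$. Since $j(q\cup s)\le j(q)$, it follows that $j(q)\not\le j(p)$.

*Density.* Let $(u,\dot r)\in\mathbb P_\beta*\dot{\mathbb R}$. By Lemma 4, after strengthening $u$ and adding constant equations to $\dot r$, we may assume that $u\Vdash\operatorname{dom}\dot r=D$ for a thin set $D$ of $V$. All terms belong to $V$, so we may also assume that $u$ reads $\dot r$. Thus, for $v\in D$, there are a small $F_v\subseteq\beta\times\lambda$, free in $u$, and terms $\tau_{v,s}$ such that
$$u\cup s\Vdash\dot r(v)=\tau_{v,s}\qquad(s\in2^{F_v}).$$
The formula $\tau_v(x)=\tau_{v,\,x\restriction F_v}(x)$ defines a term, because $2^{|F_v|}<\lambda$. Its variables lie in rows below that of $v$. So $p=u\cup\{(v,\tau_v):v\in D\}$ belongs to $\mathbb P$, and $j(p)\le(u,\dot r)$. ∎

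### Counting subsets of $\lambda$

Fix a generic $G\subseteq\mathbb P$ and put $W_\mu=V[G]$. For $\beta\le\mu$, let $T_\beta$ be the set, formed in $V$, of all sequences $t=(\tau_\ell)_{\ell<\lambda}$ of terms in variables from $\beta\times\lambda$. Write $t(x)=\{\ell:\tau_\ell(x)=1\}$. By reading,
$$\mathcal A_\beta:=\mathcal P(\lambda)\cap W_\beta=\{t(x_G):t\in T_\beta\}.$$
Hence $|\mathcal A_\beta|\le|T_\beta|\le\lambda^+$ for $\beta<\mu$. If $\operatorname{cf}\beta>\lambda$, then $T_\beta=\bigcup_{\gamma<\beta}T_\gamma$, and so $\mathcal A_\beta=\bigcup_{\gamma<\beta}\mathcal A_\gamma$.

In $V$ we have $|T_\mu|=\mu^\lambda=\mu$. By density, the $\mu$ rows of $x_G$ are pairwise distinct. Therefore $2^\lambda=\mu$ in $V[G]$.

### Every automorphism is somewhere trivial

Suppose that $\Phi\in V[G]$ is a nowhere trivial automorphism. Let $\pi=\dot\pi^G$ be a lifting of it, where $\dot\pi$ names a map from $\mathcal P(\lambda)$ to itself. In $V$, choose for each $t\in T_\mu$ a nice name $\dot y_t$ for $\dot\pi(t(\dot x))$. By the chain condition, each $\dot y_t$ is a $\mathbb P_\gamma$-name for some $\gamma<\mu$.

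In $V[G]$, the bounds above let us choose, for each $\gamma<\mu$, an ordinal $h(\gamma)<\mu$ such that:

1. $\dot y_t$ is a $\mathbb P_{h(\gamma)}$-name for every $t\in T_\gamma$;
2. for every $b\in\mathcal A_\gamma$ there is $z\in\mathcal A_{h(\gamma)}$ with $\pi(z)=^*b$;
3. for every $g:A\to\lambda$ in $W_\gamma$ with $A$ large, there is $z\subseteq A$ in $\mathcal A_{h(\gamma)}$ with $\pi(z)\ne^*g[z]$.

In item 3, we regard the functions $g$ as coded by subsets of $\lambda$.

Let $\beta<\mu$ have cofinality $\lambda^+$ and be closed under $h$. By item 1,
$$\pi{\restriction}\mathcal A_\beta=\bigl\{\bigl(t(x_{G\cap\mathbb P_\beta}),\ \dot y_t^{\,G\cap\mathbb P_\beta}\bigr):t\in T_\beta\bigr\}\in W_\beta.$$
So $\Phi$ restricts to an embedding $\varphi\in W_\beta$ of $\mathbb B^{W_\beta}$ into itself. By item 2 it is onto, and by item 3 it is nowhere trivial in $W_\beta$.

But $\lambda$ is inaccessible in $W_\beta$. By Lemma 6, after relabelling the rows, $V[G]$ is a generic extension of $W_\beta$ by $\mathbb P(\mu\times\lambda)^{W_\beta}$. In this extension, $\varphi$ extends to the automorphism $\Phi$. This contradicts Proposition 5, applied in $W_\beta$.

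### Every automorphism is densely trivial

Work in $V[G]$. Let $\Phi$ be an automorphism with lifting $\pi$, and let $A$ be large. Choose bijections $f:\lambda\to A$ and $k:\pi(A)\to\lambda$. The map
$$z\longmapsto k\bigl[\pi(f[z])\cap\pi(A)\bigr]$$
is a lifting of an automorphism of $\mathbb B$. By what we have just proved, that automorphism is trivial on some large $X$, witnessed by some $g$. Then $k^{-1}\circ g\circ f^{-1}$ witnesses that $\Phi$ is trivial on the large set $f[X]\subseteq A$. This completes the proof of the theorem. ∎

## References

1. W. Brian and A. Dow, *A parametrized $\diamondsuit$ for the Laver property and nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$*, arXiv:2601.19999.
2. I. Farah and S. Shelah, *Trivial automorphisms*, Israel J. Math. 201 (2014), 701–728.
3. A. Kanamori, *Perfect-set forcing for uncountable cardinals*, Ann. Math. Logic 19 (1980), 97–114.
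4. V. Kanovei, *On nonwellfounded iterated Sacks extensions, with application to the Glimm–Effros property*, arXiv:math/9508206.
5. J. Kellner and S. Shelah, *Nowhere trivial automorphisms of $P(\lambda)/[\lambda]^{<\lambda}$, for $\lambda$ inaccessible*, arXiv:2411.11577.
6. J. Kellner, S. Shelah and A. R. Tănasie, *On automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$*, J. Symbolic Logic 89 (2024), 1476–1512; arXiv:2206.02228.
7. S. Shelah, *Proper Forcing*, Lecture Notes in Mathematics 940, Springer, 1982.
8. S. Shelah and J. Steprāns, *Somewhere trivial automorphisms*, arXiv:math/9308214.
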